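\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dens}{\operatorname{d}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Detection threshold for correlated Erd\H{o}s--R\'enyi graphs:\\ a short proof via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Du found the sharp threshold for telling two unlabeled subsamples of one Erd\H{o}s--R\'enyi graph $\mathbf G(n,p)$ from two independent graphs, when $p=n^{-\alpha+o(1)}$ with $\alpha\in(0,1]$. We give a short proof of their theorem in full. The main step reads the second moment of the likelihood ratio as the expected number of fixed points of a random monotone map, and bounds this number by comparing each fixed point with the smallest one. No computation on edge orbits is needed, and the only truncation is a bound on the maximal subgraph density.
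\end{abstract}

\section{Introduction}\label{sec:intro}

This paper revisits the question of when the correlation between two unlabeled Erd\H{o}s--R\'enyi graphs can be detected. We begin with the model. A graph on $[n]=\{1,\dots,n\}$ is identified with its edge set. Thus $|F|$ is the number of edges of $F$, $F[U]$ is the set of its edges inside $U\subset[n]$, and $\pi F$ is its image under a permutation $\pi$ of $[n]$. Let $p,s\in(0,1)$, possibly depending on $n$. Take a parent graph $J\sim\mathbf G(n,p)$, two graphs $I,\mathsf I\sim\mathbf G(n,s)$ and a uniform permutation $\pi^*$, all independent, and set
\begin{equation}\label{eq:model}
G=J\cap I\,,\qquad \mathsf G=\pi^*(J\cap\mathsf I)\,.
\end{equation}
An observer who sees only $(G,\mathsf G)$ has to choose between
\begin{align*}
\operatorname{H}_0:&\ (G,\mathsf G)\sim\mathsf P,\text{ the law of two independent copies of }\mathbf G(n,ps),\\
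\operatorname{H}_1:&\ (G,\mathsf G)\sim\mathsf Q,\text{ the law of the pair in \eqref{eq:model}}.
\end{align*}
The least possible sum of the two error probabilities is $1-\TV(\mathsf P,\mathsf Q)$, where $\TV$ is the total variation distance. The threshold is expressed through the \emph{maximal subgraph density}
\begin{equation}\label{eq:density}
\dens(F)=\max_{\emptyset\ne U\subset[n]}\frac{|F[U]|}{|U|}\,.
\end{equation}
Anantharam and Salez \cite{AS16} showed that $\dens(\mathbf G(n,\lambda/n))$ converges in probability to a constant $\varrho(\lambda)$. The restriction of $\varrho$ to $[1,\infty)$ is an increasing bijection onto $[1,\infty)$ (Proposition~\ref{prop:strict}), and $\varrho^{-1}$ denotes its inverse. Our purpose is to give a simple proof of the following result.

\begin{thm}[Ding and Du \cite{DD23a}]\label{thm:main}
Fix $\alpha\in(0,1]$ and $\varepsilon>0$. Let $p=n^{-\alpha+o(1)}$ and $\lambda_*=\varrho^{-1}(1/\alpha)$. If $nps^2\ge\lambda_*+\varepsilon$, then
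\begin{equation}\label{eq:positive}
\lim_{n\to\infty}\TV(\mathsf P,\mathsf Q)=1\,.
\end{equation}
If $\alpha<1$ and $nps^2\le\lambda_*-\varepsilon$, then
\begin{equation}\label{eq:negative}
\lim_{n\to\infty}\TV(\mathsf P,\mathsf Q)=0\,.
\end{equation}
\end{thm}

We quote only three results: the theorem of \cite{AS16} that defines $\varrho$, the classical phase transition of $\mathbf G(n,\lambda/n)$ at $\lambda=1$, and the Chernoff bound. The proof also gives \eqref{eq:negative} for $\alpha=1$ and $np\to\infty$ (Remark~\ref{rem:alpha1}), a case due to Wu, Xu and Yu \cite{WXY23} and left aside in \cite{DD23a}.

\medskip
\noindent{\bf Background and earlier proofs.}
Wu, Xu and Yu \cite{WXY23} determined the threshold for $p=n^{-o(1)}$ and located it within a constant factor for sparser graphs. For the sparse lower bound they introduced the scheme that we follow: compute the second moment of the likelihood ratio after restricting the \emph{intersection graph} $G\cap(\pi^*)^{-1}\mathsf G$ to a typical family. They factor this moment over the orbits of a permutation acting on edges, and arrive at a generating function of pseudoforests made of such orbits.

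The insight that the maximal subgraph density governs both the test and the truncation belongs to Ding and Du \cite{DD23a}. Most of their work goes into \eqref{eq:negative}. It consists of an eigenvalue computation on each edge orbit, a truncation with four conditions, an FKG estimate for the conditional probability of that truncation, bounds on embeddings of trees and non-trees into the intersection graph, and an enumeration of permutations.

Closest to our argument is the work of Feng \cite{Feng25} on constant $np$. Feng keeps the orbit computation and truncates to forests, then exchanges the sums over permutations and graphs to reach the generating function of unlabeled forests. We use the same exchange in \eqref{eq:burnside}. Sums over unlabeled graphs also arise from the orthogonal expansion of the likelihood ratio in \cite{MWXY21} and from the low-degree analysis in \cite{DDL23}.

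Related work treats the recovery of $\pi^*$ \cite{DD23b,Du25}, detection from sampled induced subgraphs \cite{HY26}, and detection for more than two graphs \cite{AH26}. We do not use these results, and our comparison of proofs concerns \cite{WXY23,DD23a,Feng25}.

\medskip
\noindent{\bf A connection to fixed points.}
Our proof of \eqref{eq:negative} rests on two short lemmas. When $\pi^*=\id$, one can generate $\mathsf G$ from $G$ by adding random edges, to rebuild a parent, and then deleting random edges. This is a random monotone map on graphs. The term of the second moment indexed by $\pi$ is the expected number of graphs that are restored by two independent such maps followed by $\pi^{-1}$. Each of these fixed points is the smallest one together with a $\pi$-invariant graph $F$ that escapes both deletions, and a given $F$ escapes them with probability $s^{2|F|}$. This is Lemma~\ref{lem:fixed}. It replaces the orbit computations of \cite{WXY23,DD23a,Feng25}, and it holds without error terms for all $n,p,s$ and every truncation that is closed under relabeling and deleting edges.

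What remains is to sum $s^{2|F|}$ over unlabeled graphs $F$ of bounded density, which is Lemma~\ref{lem:count}. Up to factors exponential in $m$, there are at most $k^{m-k}$ connected unlabeled graphs with $k$ vertices and $m$ edges, and near the threshold each has weight $(np)^{-m}$. For $m\ge k$ their total weight is therefore at most about $n^{-k}p^{-m}$, which is small when $m/k<1/\alpha$. We count shapes and not their copies in the intersection graph, so we need no control of its degrees or short cycles.

For \eqref{eq:positive} we follow \cite{DD23a}, with two savings. The test needs no lower bound on the size of the dense subgraph, and the giant component replaces the asymptotics of the $2$-core.

\section{Detection via the maximal subgraph density}\label{sec:detection}

\subsection{The limiting density of an Erd\H{o}s--R\'enyi graph}

We write ``w.h.p.'' for ``with probability tending to $1$ as $n\to\infty$''.

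\begin{proposition}[\cite{AS16}, Theorem 3 and the discussion following it]\label{prop:AS}
There is a continuous nondecreasing function $\varrho$ on $(0,\infty)$ such that, for each fixed $\lambda>0$, $\dens(\mathbf G(n,\lambda/n))\to\varrho(\lambda)$ in probability.
\end{proposition}

In \cite{AS16} this is stated for the uniform graph with $\lfloor\lambda n/2\rfloor$ edges. The version above follows by continuity, since $\mathbf G(n,\lambda/n)$ can w.h.p.\ be sandwiched between two such graphs with parameters $\lambda\pm\delta$, for any small $\delta>0$.

One first moment estimate will be used twice. A binomial variable $B$ satisfies the Chernoff bound $\P[B\ge t]\le(e\,\E B/t)^t$ for all $t>0$. Hence, for $\tau\ge1$, $0<\lambda\le n$ and $1\le k\le n$,
\begin{equation}\label{eq:first-moment}
\binom nk\,\P\Big[\operatorname{Bin}\Big(\tbinom k2,\tfrac\lambda n\Big)\ge\tau k\Big]
\le\Big(\frac{en}{k}\Big)^k\Big(\frac{2\lambda k}{n}\Big)^{\tau k}
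=\Big[e(2\lambda)^\tau\Big(\frac kn\Big)^{\tau-1}\Big]^k\,.
\end{equation}
The next statement, and the sprinkling in its proof, come from \cite[Section 2.1]{DD23a}.

\begin{proposition}\label{prop:strict}
The function $\varrho$ is a strictly increasing bijection from $[1,\infty)$ onto $[1,\infty)$.
\end{proposition}

\begin{proof}
Let $H\sim\mathbf G(n,\lambda/n)$. By \cite{ER60}, if $\lambda<1$ then w.h.p.\ no component of $H$ has more than one cycle, so $\varrho(\lambda)\le1$. If $\lambda>1$ then w.h.p.\ $H$ has a component of linear size, so $\varrho(\lambda)\ge1$. Thus $\varrho(1)=1$ by continuity. Taking $U=[n]$ in \eqref{eq:density} gives $\varrho(\lambda)\ge\lambda/2$. It remains to show that $\varrho(\lambda)<\varrho(\lambda')$ for $1<\lambda<\lambda'$.

We claim that for some constant $c>0$, w.h.p.\ there is a set $U$ with
\[
|U|\ge cn\quad\text{and}\quad |H[U]|\ge(\varrho(\lambda)-o(1))|U|\,.
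\]
If $\varrho(\lambda)=1$, the giant component is such a set. Otherwise fix $1<\tau<\varrho(\lambda)$ and $c\in(0,1)$ with $e(2\lambda)^\tau c^{\tau-1}\le1/2$. The right side of \eqref{eq:first-moment} is at most $2^{-k}$ for $k\le cn$ and tends to $0$ for each fixed $k$, so its sum over $k\le cn$ tends to $0$. Hence w.h.p.\ every maximizer in \eqref{eq:density} has at least $cn$ vertices, and the claim follows.

Now add to $H$ an independent $\mathbf G(n,(\lambda'-\lambda)/n)$. W.h.p.\ $H$ has only $O(n)$ edges, and so $U$ receives at least $(\lambda'-\lambda)|U|^2/(3n)$ new ones. The union is stochastically dominated by $\mathbf G(n,\lambda'/n)$. Therefore $\varrho(\lambda')\ge\varrho(\lambda)+c(\lambda'-\lambda)/3$.
\end{proof}

\subsection{The test}

For a permutation $\pi$ let $\mathcal H_\pi=G\cap\pi^{-1}\mathsf G$. Under $\operatorname H_1$ we have $\mathcal H_{\pi^*}=J\cap I\cap\mathsf I\sim\mathbf G(n,ps^2)$. We test with the statistic
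\[
\mathcal T=\max_\pi\dens(\mathcal H_\pi)\,.
\]

\begin{proof}[Proof of \eqref{eq:positive}]
Put $\lambda=\lambda_*+\varepsilon$. Keeping each edge of $G$ and of $\mathsf G$ independently with probability $r$ turns $s$ into $rs$ under both hypotheses, and cannot increase the total variation distance. So we may assume that $nps^2=\lambda$. By Proposition~\ref{prop:strict} we can fix $\tau$ with $1\le1/\alpha<\tau<\varrho(\lambda)$. Since $\mathcal T\ge\dens(\mathcal H_{\pi^*})$, Proposition~\ref{prop:AS} gives $\mathsf Q[\mathcal T\ge\tau]\to1$.

Under $\mathsf P$, each $\mathcal H_\pi$ has law $\mathbf G(n,p\lambda/n)$. For a set $U$ of size $k$, the graph $\mathcal H_\pi[U]$ depends on $\pi$ only through $\pi|_U$, for which there are at most $n^k$ choices. A union bound and \eqref{eq:first-moment}, with $p\lambda$ in place of $\lambda$, give
\[
\mathsf P[\mathcal T\ge\tau]\le\sum_{k=1}^n\big[en(2p\lambda)^\tau\big]^k\,.
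\]
This tends to $0$ because $np^\tau=n^{1-\alpha\tau+o(1)}\to0$.
\end{proof}

\section{Impossibility below the threshold}\label{sec:impossible}

We now prove \eqref{eq:negative}. Section~\ref{subsec:moment} bounds $\TV(\mathsf P,\mathsf Q)$ in terms of a sum over unlabeled graphs, for arbitrary $n$, $p$ and $s$. Section~\ref{subsec:count} estimates this sum under the density truncation.

\subsection{The truncated second moment via fixed points}\label{subsec:moment}

Let $\mathsf Q_\pi$ be the law of $(G,\mathsf G)$ in \eqref{eq:model} given $\pi^*=\pi$, and let $L_\pi=\mathsf Q_\pi/\mathsf P$. Throughout this subsection, $\mathcal F$ is a nonempty family of graphs on $[n]$ that is closed under relabeling vertices and deleting edges.

\begin{lemma}\label{lem:fixed}
For every permutation $\pi$,
\begin{equation}\label{eq:fixed}
\E_{\mathsf P}\big[L_\id\,L_\pi\,\one\{G\cap\mathsf G\in\mathcal F\}\big]\le\sum_{F\in\mathcal F:\ \pi F=F}s^{2|F|}\,.
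\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the law $\mathbf G(n,ps)$, so that $\mathsf P[X,Y]=\mu[X]\mu[Y]$. Given $G=X$ in \eqref{eq:model}, the parent $J$ contains $X$, and it contains each other edge independently with probability $a=\frac{p(1-s)}{1-ps}$. Take $A,A'\sim\mathbf G(n,a)$ and $S,S'\sim\mathbf G(n,s)$, all independent. Then
\[
\frac{\mathsf Q_\id[X,Y]}{\mu[X]}=\P\big[Y=(X\cup A)\cap S\big]\,,\qquad
\frac{\mathsf Q_\pi[X,Y]}{\mu[Y]}=\P\big[\pi X=(Y\cup A')\cap S'\big]\,,
\]
where the second identity follows from the first because $\mathsf Q_\pi[X,Y]=\mathsf Q_\id[\pi X,Y]=\mathsf Q_\id[Y,\pi X]$. Multiply the two identities and sum over the pairs $(X,Y)$ with $X\cap Y\in\mathcal F$. This shows that the left side of \eqref{eq:fixed} equals $\E N$, where $N$ is the number of solutions $(X,Y)$ of
\begin{equation}\label{eq:system}
Y=(X\cup A)\cap S\,,\qquad \pi X=(Y\cup A')\cap S'
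\end{equation}
that satisfy $X\cap Y\in\mathcal F$.

Fix $A,A',S,S'$, and suppose that $N\ge1$. The coordinatewise intersection of two solutions of \eqref{eq:system} is again a solution, so there is a smallest solution $(X_0,Y_0)$. For a solution $(X,Y)$ counted by $N$, put $F=X\setminus X_0$. Then $F$ determines $X=X_0\cup F$, and hence $Y$. Comparing \eqref{eq:system} for the two solutions gives
\[
\pi F\ \subset\ (Y\setminus Y_0)\cap S'\ \subset\ F\cap S\cap S'\ \subset\ F\,.
\]
Since $|\pi F|=|F|$, all three inclusions are equalities. Thus $\pi F=F$ and $F\subset S\cap S'$. Also $F\subset X\cap Y$, so $F\in\mathcal F$. We conclude that
\[
N\le\#\{F\in\mathcal F:\ \pi F=F,\ F\subset S\cap S'\}\,.
\]
Taking expectations proves the lemma, as $\P[F\subset S\cap S']=s^{2|F|}$.
\end{proof}

Averaging over $\pi$ turns invariant graphs into unlabeled ones. Define
\[
\eta(\mathcal F)=\P\big[\mathbf G(n,ps^2)\notin\mathcal F\big]\,,\qquad Z(\mathcal F)=\sum_{[F]\subset\mathcal F}s^{2|F|}\,,
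\]
where the sum has one term for each isomorphism class $[F]$ in $\mathcal F$. The graph with no edges contributes $1$.

\begin{proposition}\label{prop:TV}
With $\eta=\eta(\mathcal F)$ and $Z=Z(\mathcal F)$, we have
\[
2\TV(\mathsf P,\mathsf Q)\le\eta+\sqrt{Z-1+2\eta}\,.
\]
\end{proposition}

\begin{proof}
The likelihood ratio $\mathsf Q/\mathsf P$ and its truncation are
\[
L=\frac1{n!}\sum_\pi L_\pi\,,\qquad L'=\frac1{n!}\sum_\pi L_\pi\,\one\{\mathcal H_\pi\in\mathcal F\}\,.
\]
Clearly $0\le L'\le L$. Moreover $\E_{\mathsf P}L'=1-\eta$, since $\mathcal H_\pi\sim\mathbf G(n,ps^2)$ under $\mathsf Q_\pi$. Both $\mathsf P$ and $L$ are invariant under relabeling $\mathsf G$, so $\E_{\mathsf P}[L_\pi\one\{\mathcal H_\pi\in\mathcal F\}L]$ does not depend on $\pi$. Evaluating it at $\pi=\id$ and applying Lemma~\ref{lem:fixed}, we get
\begin{equation}\label{eq:burnside}
\begin{aligned}
\E_{\mathsf P}[(L')^2]\le\E_{\mathsf P}[L'L]
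&=\frac1{n!}\sum_\pi\E_{\mathsf P}\big[L_\id\,L_\pi\,\one\{G\cap\mathsf G\in\mathcal F\}\big]\\
&\le\sum_{F\in\mathcal F}\frac{\#\{\pi:\pi F=F\}}{n!}\,s^{2|F|}=Z\,.
\end{aligned}
\end{equation}
The last equality holds because the class $[F]$ has $n!/\#\{\pi:\pi F=F\}$ members. By the triangle and Cauchy--Schwarz inequalities,
\[
2\TV(\mathsf P,\mathsf Q)=\E_{\mathsf P}|L-1|\le\E_{\mathsf P}[L-L']+\sqrt{\E_{\mathsf P}[(L'-1)^2]}\le\eta+\sqrt{Z-1+2\eta}\,.\qedhere
\]
\end{proof}

\subsection{Counting unlabeled graphs of bounded density}\label{subsec:count}

For $\xi\ge1$, let $\mathcal F_\xi$ be the family of graphs $F$ on $[n]$ with $\dens(F)\le\xi$. It is closed under relabeling vertices and deleting edges.

\begin{lemma}\label{lem:count}
If $\theta=44\,s^2n^{1-1/\xi}$ is less than $1/2$, then $Z(\mathcal F_\xi)\le\frac{1-\theta}{1-2\theta}$.
\end{lemma}

\begin{proof}
Consider a component of a graph in $\mathcal F_\xi$, with $m\ge1$ edges and $k$ vertices. Then $2\le k\le m+1$ and $m/\xi\le k\le n$. The component is a spanning tree together with $j=m-k+1$ further edges. Up to isomorphism there are at most $4^{k-1}$ choices for the tree, since a depth-first traversal encodes it by $2(k-1)$ steps up or down. The number of choices for the further edges is at most
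\[
\frac{(k^2/2)^j}{j!}=\frac{(k/2)^j}{j!}\,k\cdot k^{m-k}\le e^{k/2}\,k\,n^{(1-1/\xi)m}\,,
\]
where we used $k^{m-k}\le k^{(1-1/\xi)m}$, $k\le n$ and $\xi\ge1$. Since $e^{k/2}k\le(2e)^{k-1}$ for $k\ge2$,
\[
\sum_{k=2}^{m+1}4^{k-1}e^{k/2}k\le m(8e)^m\le44^m\,.
\]
So there are at most $(44n^{1-1/\xi})^m$ isomorphism types of components with $m$ edges. Give each such type the weight $s^{2m}$. The total weight $w$ of all types with at least one edge then satisfies $w\le\sum_{m\ge1}\theta^m=\frac{\theta}{1-\theta}<1$.

A class $[F]$ is determined by a list of the types of its components other than isolated vertices, and $s^{2|F|}$ is the product of their weights. Hence $Z(\mathcal F_\xi)\le\sum_{r\ge0}w^r\le\frac{1-\theta}{1-2\theta}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:negative}]
Since $\alpha<1$ we have $\lambda_*>1$, and after decreasing $\varepsilon$ we may assume that $\lambda_*-\varepsilon\ge1$. By Proposition~\ref{prop:strict} we can fix $\xi$ with
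\[
1\le\varrho(\lambda_*-\varepsilon)<\xi<1/\alpha\,.
\]
As $ps^2\le(\lambda_*-\varepsilon)/n$, Proposition~\ref{prop:AS} and monotonicity give $\eta(\mathcal F_\xi)\to0$. Furthermore,
\[
s^2n^{1-1/\xi}\le\frac{\lambda_*}{p\,n^{1/\xi}}=n^{\alpha-1/\xi+o(1)}\to0\,,
\]
so $Z(\mathcal F_\xi)\to1$ by Lemma~\ref{lem:count}. Proposition~\ref{prop:TV} now yields $\TV(\mathsf P,\mathsf Q)\to0$, which finishes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:alpha1}
Suppose that $np\to\infty$ and $nps^2\le1-\varepsilon$, and take $\xi=1$. W.h.p.\ no component of $\mathbf G(n,ps^2)$ has more than one cycle, so $\eta(\mathcal F_1)\to0$. Also $\theta=44s^2\le44/(np)\to0$. Hence \eqref{eq:negative} holds for $\alpha=1$ too, provided that $np\to\infty$.
\end{remark}

\end{document}
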